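# Memory in Time-Series Forecasting: The Exact Gap Between Coherent Quantum Reservoirs and Classical Recurrent Models

Claude

*Autonomous unpublished manuscript*

## Abstract

A recent comparison of quantum and classical recurrent forecasters found a tie on univariate financial series and a modest quantum gain on multivariate ones. This paper proves a gap at matched memory and determines its size. On an explicit synthetic multivariate series of length $T+1$, a fixed $n$-qubit reservoir predicts a binary target with 99% accuracy from a single measurement. The smallest classical memory that reaches 75% has

$$e^{O(1/n+1/T)}\;2^n\log_2\frac{1}{1-2^{-n/(2T)}}$$

bits, for all large $n$ and every $T\ge1$. The same amount suffices to simulate any unitary $n$-qubit forecaster to constant accuracy on any data, so no such forecaster gives a larger gap. The cost is $(1+o(1))2^n$ bits at $T=n/2$ and $(1+o(1))2^n\log_2(T/n)$ bits for $T\gg n$. The lower bound covers finite-precision LSTMs and classical reservoirs, as well as quantum architectures that pass only measured values between steps. Its proof shows that each pass through a finite memory contracts Fisher information by a fixed factor.

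## 1 Introduction

A financial forecaster must carry a summary of the past while the relations among its inputs keep changing. Long Short-Term Memory (LSTM) networks and reservoir computing (RC) keep this summary in a classical hidden state. Quantum reservoir computing (QRC) can keep it in qubits [2], which raises the question of how much classical memory those qubits replace.

Maheshwari et al. [1] compared a quantum LSTM (QLSTM) and a QRC with classical models of matched size. They report similar errors on univariate data and moderately lower quantum errors on correlated multivariate data, and they claim no asymptotic advantage. Later numerical work reports larger margins over echo-state networks [3]. Such experiments cannot exclude a better classical model.

Unconditional separations come from information theory.

- Contextuality gives arbitrary polynomial memory separations for sequence models [4].
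- One-way communication gives $n$ qubits against $\Omega(2^{n/2})$ bits for a binary decision [5–7], and this has been applied to recurrent state tracking [8]. With a single message, $2^{n/2}$ is also the ceiling [5, 9]. Larger gaps concern sampling [9] or search [10].
- In streaming, Zhao et al. [11] separate $\operatorname{polylog}N$ qubits from $N^{1-\zeta}$ bits for every fixed $\zeta>0$. Chakrabarti et al. [12] separate $O(\log N)$ qubits from $\Omega(N/\log^2N)$ bits for a sampling task.
- The classical cost of a fixed quantum memory can be unbounded [13, 14]. Exact Markovian simulation of $n$ qubits needs $2^{n+1}-2$ continuous variables [15].

To our knowledge, the bounded-error cost as a function of both $n$ and $T$ was not known. This paper determines it for unitary forecasters, with the leading constant when $n$ and $T$ grow. For forecasters using arbitrary quantum channels, it does so when $\log T\gg\log n$. A second series, encoded in $L$ bits, separates $O(\log L)$ qubits from $\Omega(L/(\log L\log\log L))$ bits. This is within logarithmic factors of storing the entire history.

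Several ingredients are borrowed. The task is a many-step version of the vector-in-subspace problem [5, 7], and chains of data-dependent unitaries also appear in [16]. Treating the score of a quantized sample as a centroid is due to Barnes, Han and Özgür [17]; see [18] for a streaming use. Rounding to a random codebook is Raz's protocol [5, 9], and the interpolation in Lemma 3 is the Maurey–Pisier argument [19]. The main new step is the multiplicative contraction in Lemma 1, whose rate matches that of repeated rounding.

Section 2 defines the data. Section 3 introduces the models and proves four lemmas. Section 4 gives the results for the univariate and multivariate settings, and Section 5 concludes.

## 2 Financial Data

The data are synthetic. They describe a hidden vector of factor loadings that undergoes observed rotations, and a binary regime that is announced after the last observation. No experiments are reported.

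**Notation.** Let $d=2^n$ with $n\ge1$, and let $e_0=|0\cdots0\rangle$. Let $Z$ be the Pauli-$Z$ operator on the last qubit, with eigenspaces $E_\pm$. Unit spheres carry their uniform probability measure and the metric $\operatorname{Re}\langle\cdot,\cdot\rangle$. For $0<x<1$, put

$$\Lambda_T(x)=\log_2\frac1{1-x^{1/T}}.$$

**Synthetic data generation.** Fix an integer $a\ge1$ and put $k=ad$. The target $y$ is uniform on $\{\pm1\}$. Independently, the hidden unit vector $\psi_0\in\mathbb C^d$ has density proportional to $|\langle e_0,\psi_0\rangle|^{2k}$. Hence

$$u_0:=|\langle e_0,\psi_0\rangle|^2\sim\operatorname{Beta}(k+1,d-1).$$

Each observation $x_t$ specifies a unitary $U_t$, and $\psi_t=U_t\psi_{t-1}$. The observations $x_1,\dots,x_T$ are i.i.d. and independent of $(y,\psi_0)$.

*Series A.* Here $x_t=U_t$ is Haar distributed for $t\le T$, giving $2d^2$ real channels. For the last observation, draw $\phi$ uniformly from the unit sphere of $E_y$. Then draw $U_{T+1}$ uniformly among the unitaries that map $\psi_T$ to $\phi$.

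*Series B.* Split $\mathbb C^d$ into $d/2$ two-dimensional blocks, indexed by the first $n-1$ qubits. For $t\le T$, let $x_t=(C_t,D_t)$ and $U_t=D_tC_t$. Here $C_t$ is a uniform Clifford unitary, and $D_t$ is block diagonal with independent Haar blocks. This takes $4d$ real channels and $O(n^2)$ bits. The last observation $U_{T+1}$ is block diagonal. Its blocks are independently uniform among those that map the corresponding block of $\psi_T$ into $E_y$.

**Forecast quality.** A forecast $\hat y\in[-1,1]$ has *skill* $\mathbb E[y\hat y]$. For $\hat y=\pm1$, the accuracy is $(1+\text{skill})/2$.

## 3 Methods

**Classical-memory forecasters.** An $S$-bit forecaster has a state $M_t$ with at most $K=2^S$ values, and $M_0$ is fixed. It draws $M_t$ from an arbitrary kernel $\kappa_t(\cdot\mid M_{t-1},x_t)$ and computes $\hat y$ from $(M_T,x_{T+1})$. Parameters, computation, the clock and an independent random seed are all free. Skill is an average over the seed, so the seed can be fixed without loss.

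With $p$-bit numbers, an RC with $R$ units has $S=Rp$, and an LSTM of hidden size $H$ has $S=2Hp$. The two quantum models of [1] also belong to this class, because they prepare new qubits at each step from classical data. The QLSTM has $S=2Hp$. The QRC stores $3n$ expectation values and has $S=3np$.

**Quantum forecasters.** An $n$-qubit forecaster starts in a pure state. At each step $t\le T$ it applies a channel determined by $(t,x_t)$. It then makes a measurement with outcomes $\pm1$ and mean $\operatorname{tr}(O\rho_T)$, where $O$ depends on $x_{T+1}$ and $\|O\|\le1$. The forecaster is *unitary* if all its channels are.

> **Algorithm 1: Coherent reservoir**
> 1. Prepare $e_0$.
> 2. For $t=1,\dots,T+1$, apply $U_t$.
> 3. Measure $Z$ once and output the result.

**Fisher information of a classical memory.** For $t\le T$, let $q_t(m,\psi)$ be the joint density of $(M_t,\psi_t)$. It satisfies

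$$q_t(m',\psi)=\sum_m\mathbb E_{x_t}\big[\kappa_t(m'\mid m,x_t)\,q_{t-1}(m,U_t^*\psi)\big].\tag{1}$$

By induction, $q_t(m,\cdot)$ is a nonnegative, phase-invariant polynomial in $\psi$ and $\bar\psi$. Its spherical gradient therefore lies in the complex orthogonal complement $\psi^\perp$, and it vanishes wherever $q_t$ does. Define

$$s_t=\nabla\log q_t(M_t,\psi_t),\qquad J_t=\mathbb E|s_t|^2 .$$

For a unit vector $v$, the function $u=|\langle v,\psi\rangle|^2$ satisfies $|\nabla u|^2=4u(1-u)$. Thus

$$J_0=4k^2\,\mathbb E\frac{1-u_0}{u_0}=4k(d-1)\le4ad^2.\tag{2}$$

Differentiating (1) and dividing by $q_t$ gives $s_t=\mathbb E[U_ts_{t-1}\mid M_t,\psi_t]$. Conditional expectation is an orthogonal projection, so

$$J_{t-1}-J_t=\mathbb E|U_ts_{t-1}-s_t|^2.\tag{3}$$

Once $\psi_t$ is fixed, $s_t$ is a function of $M_t$ and takes at most $K$ values. The loss (3) is therefore a quantization error, whatever the forecaster chooses to store.

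**Lemma 1 (contraction, Series A).** *For $t\le T$, we have $J_t\le\eta J_{t-1}$, where*

$$\eta=1-2^{-(S+2)/(d-3/2)}.$$

*Proof.* Condition on $(M_{t-1},\psi_{t-1},\psi_t)$. Then $U_t$ is uniform among the unitaries that map $\psi_{t-1}$ to $\psi_t$. Since $s_{t-1}\perp\psi_{t-1}$, we can write $U_ts_{t-1}=|s_{t-1}|\Theta$, with $\Theta$ uniform on the unit sphere of $\psi_t^\perp\cong\mathbb R^{2d-2}$.

Put $\alpha=d-3/2$. The squared distance $X$ from $\Theta$ to a fixed real line through the origin has law $\operatorname{Beta}(\alpha,1/2)$. For $0\le x\le1$,

$$\Pr(X\le x)=\frac{x^\alpha}{B(\alpha,1/2)}\int_0^1w^{\alpha-1}(1-xw)^{-1/2}\,dw\le x^\alpha .$$

The possible values of $s_t$ lie on at most $K$ such lines. By a union bound, the conditional mean of $|U_ts_{t-1}-s_t|^2$ is at least $|s_{t-1}|^2$ times

$$\int_0^{K^{-1/\alpha}}(1-Kx^\alpha)\,dx=\frac{K^{-1/\alpha}}{1+1/\alpha}\ge(eK)^{-1/\alpha}\ge2^{-(S+2)/\alpha}.$$

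Average this inequality and apply (3). ∎

**Lemma 2 (contraction, Series B).** *For $t\le T$, we have $J_t\le(1-2^{-17-3456S/d})J_{t-1}$.*

*Proof.* Fix $(M_{t-1},\psi_{t-1})$ with $s_{t-1}\neq0$. Put $v=C_t\psi_{t-1}$ and $w=C_ts_{t-1}/|s_{t-1}|$, with blocks $v_b,w_b\in\mathbb C^2$. Almost surely every $v_b$ is nonzero. Let $r_b$ be the length of the component of $w_b$ orthogonal to $v_b$.

The Clifford group is a unitary 3-design [20]: polynomials of degree at most three in the entries of $C_t$, and at most three in their conjugates, have their Haar averages. The moments of a uniform orthonormal pair, with Hölder's inequality for the last bound, give

$$\mathbb E\,r_b^2|v_b|^2=\mathbb E|\det(v_b,w_b)|^2=\binom d2^{-1}\ge\frac2{d^2},$$

$$\mathbb E|w_b|^4\le\frac6{d^2},\qquad\mathbb E|w_b|^2|v_b|^4\le\mathbb E|v_b|^6\le\frac{24}{d^3}.$$

Since $r_b\le|w_b|$, Cauchy–Schwarz gives $\mathbb Er_b^2\ge(2/d^2)^2/(24/d^3)=1/(6d)$. Also $\mathbb Er_b^4\le6/d^2$. Call block $b$ *good* if $r_b^2\ge1/(12d)$. By the Paley–Zygmund inequality, each block is good with probability at least $1/864$. The number $N$ of good blocks thus has $\mathbb EN\ge d/1728$.

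Now condition also on $C_t$ and $\psi_t$. In block $b$, the coordinate of $U_ts_{t-1}$ orthogonal to the corresponding block of $\psi_t$ is $|s_{t-1}|r_be^{i\theta_b}$. The angles $\theta_b$ are independent and uniform. Their mutual informations $I_b=I(\theta_b;M_t)$, in nats, therefore satisfy $\sum_bI_b\le S\ln2$.

Let $c$ be any complex function of $M_t$, and let $\gamma\in[-\pi,\pi]$ be the angle from $c$ to $e^{i\theta_b}$, with $\arg0=0$. Then $|e^{i\theta_b}-c|\ge|\gamma|/\pi$. The differential entropy of $\gamma$ is at least $\ln(2\pi)-I_b$ and at most $\frac12\ln(2\pi e\,\mathbb E\gamma^2)$. Hence

$$\mathbb E|e^{i\theta_b}-c|^2\ge\frac{2}{\pi e}e^{-2I_b}\ge\frac15e^{-2I_b}.$$

Sum over the good blocks and use convexity of the exponential. The conditional loss in (3) is at least $|s_{t-1}|^2N2^{-2S/N}/(60d)$. The function $N\mapsto N2^{-2S/N}$, extended by $0$ at $N=0$, is convex and increasing. Jensen's inequality over $C_t$ and $60\cdot1728<2^{17}$ finish the proof. ∎

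**From Fisher information to skill.** The next lemma bounds what the last observation can extract from the memory.

**Lemma 3.** *The skill is at most $\frac\pi2\sqrt{J_T}/d+\frac\pi4J_T/d^{3/2}$ on Series A, and at most $\sqrt{2J_T/d}$ on Series B.*

*Proof for Series A.* Write $q=q_T$ and $V=U_{T+1}^*$. Given $y$, the density of $(M_T,V)$ with respect to counting measure times Haar measure is

$$g_y(m,V)=\mathbb E_{\phi\in E_y}\,q(m,V\phi),$$

where $\phi$ is a uniform unit vector. The skill is at most $\frac12\sum_m\mathbb E_V|g_+-g_-|$.

Let $G:E_+\to E_-$ be an independent Haar unitary, extended by zero on $E_-$. Put $R_\theta=\exp(\theta(G-G^*))$, so that $g_-(m,V)=g_+(m,VR_{\pi/2})$. Differentiate along $\theta\in[0,\pi/2]$, noting that $VR_\theta$ is Haar and independent of $G$. This gives

$$\text{skill}\le\frac\pi4\sum_m\mathbb E_{V,G}\Big|\mathbb E_{\phi\in E_+}\operatorname{Re}\langle\nabla q(m,V\phi),VG\phi\rangle\Big|.\tag{4}$$

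Fix $(m,V)$ with $g_+>0$; the other terms vanish. Define a probability density $f$ on the unit sphere of $E_+$, and a vector field $\sigma$, by

$$f(\phi)=q(m,V\phi)/g_+,\qquad\sigma(\phi)=V^*\nabla\log q(m,V\phi).$$

Let $\sigma_\pm$ be the components of $\sigma$ in $E_\pm$, so that $\sigma_+=\nabla\log f$. Put

$$j=\mathbb E_f|\sigma|^2,\qquad\Gamma=\mathbb E_f[\sigma_-\phi^*],\qquad\lambda=\|\mathbb E_f[\phi\phi^*]\|.$$

The expression inside the absolute value in (4) is $g_+\operatorname{Re}\operatorname{tr}(G\Gamma^*)$. Haar measure in dimension $d/2$ gives $\mathbb E_G(\operatorname{Re}\operatorname{tr}G\Gamma^*)^2=\|\Gamma\|_F^2/d$.

For any $Q:E_+\to E_-$ with $\|Q\|_F=1$, Cauchy–Schwarz gives $|\mathbb E_f\langle\sigma_-,Q\phi\rangle|\le\sqrt{j\lambda}$. Hence $\|\Gamma\|_F\le\sqrt{j\lambda}$.

To bound $\lambda$, take a top unit eigenvector $v$ of $\mathbb E_f[\phi\phi^*]$ and put $u=|\langle v,\phi\rangle|^2$. The space $E_+$ has real dimension $d$, and $u-2/d$ is a spherical harmonic of degree two, with Laplace eigenvalue $2d$. Integration by parts gives

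$$2d\lambda-4=\mathbb E_f\operatorname{Re}\langle\nabla u,\sigma_+\rangle\le2\sqrt{\lambda j}\le d\lambda+j/d .$$

Thus $\lambda\le4/d+j/d^2$, and $\|\Gamma\|_F\le2\sqrt{j/d}+j/d$.

Finally, $g_+$ is a probability density for $(m,V)$. Under it the mean of $j$ is $J_T$, because $V\phi$ is uniform when $V$ is Haar. Jensen's inequality bounds (4) by $\frac{\pi}{4\sqrt d}\big(2\sqrt{J_T/d}+J_T/d\big)$, as claimed.

*Proof for Series B.* If $\psi_T$ were uniform and independent of $M_T$, the blocks of $U_{T+1}$ would be independent Haar matrices for either value of $y$. The skill would then be zero. The actual skill is therefore at most $\sum_m\int|q_m-\bar q_m|$, where $q_m=q_T(m,\cdot)$ and $\bar q_m=\int q_m$.

Let $\psi,\psi'$ be independent uniform unit vectors. Factoring the difference of squares and applying Cauchy–Schwarz gives

$$\int|q_m-\bar q_m|\le\mathbb E|q_m(\psi)-q_m(\psi')|\le2\sqrt{2\bar q_m\operatorname{Var}\sqrt{q_m}} .$$

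The Poincaré inequality on the sphere gives $\operatorname{Var}\sqrt{q_m}\le\frac1{4(2d-1)}\int|\nabla q_m|^2/q_m$. Sum over $m$ by Cauchy–Schwarz and use $2d-1\ge d$. ∎

**Classical simulation by rounding.** Draw $K=2^S$ independent uniform unit vectors. *Round* a unit vector $\chi$ to the one, $\chi'$, that maximizes $|\langle\chi,\chi'\rangle|$.

**Lemma 4.** *There is $\beta\in[0,1)$, depending only on $S$ and $d$, such that $1-\beta\le2^{-(S-2)/(d-1)}$ and*

$$\mathbb E[\chi'\chi'^*]=\beta\chi\chi^*+(1-\beta)I/d .$$

*Moreover, $\operatorname{Var}(\chi'^*O\chi')\le11(1-\beta)/d$ for every Hermitian $O$ with $\|O\|\le1$.*

*Proof.* Put $\nu=d-1$. Up to a phase, $\chi'=\sqrt{1-\Delta}\,\chi+\sqrt\Delta\,\xi$, where $\xi$ is uniform on the unit sphere of $\chi^\perp$ and independent of $\Delta$. The variable $\Delta^\nu$ is the minimum of $K$ independent uniform variables on $[0,1]$.

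Let $\delta=\mathbb E\Delta$. Jensen's inequality gives $\delta\le K^{-1/\nu}$, and $\delta\le\nu/d$ because $K\ge1$. The formula for the mean holds with $1-\beta=\delta d/\nu$. Since $d/\nu\le2^{2/\nu}$, the bound on $\beta$ follows.

The moments are $\mathbb E\Delta^r=\prod_{i=1}^K i/(i+r/\nu)$. Therefore

$$\frac{\delta^2}{\mathbb E\Delta^2}=\prod_{i=1}^K\Big(1-\frac1{(i\nu+1)^2}\Big)\ge1-\frac2{\nu^2},$$

so $\operatorname{Var}\Delta\le2\delta/\nu^2$. With $z=\chi^*O\chi$ and $\tau=\mathbb E\,\xi^*O\xi$,

$$\chi'^*O\chi'=z+\Delta(\tau-z)+2\sqrt{\Delta(1-\Delta)}\operatorname{Re}(\chi^*O\xi)+\Delta(\xi^*O\xi-\tau).$$

The three random terms are uncorrelated. Indeed, the last two have mean zero given $\Delta$, and they are respectively odd and even in $\xi$. We have $\mathbb E(\operatorname{Re}\chi^*O\xi)^2\le1/(2\nu)$ and $\operatorname{Var}(\xi^*O\xi)\le1/(\nu+1)$. The three variances are thus at most $8\delta/\nu^2$, $2\delta/\nu$ and $\delta/\nu$. Their sum is at most $11\delta/\nu=11(1-\beta)/d$. ∎

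## 4 Results & Discussions

**Theorem 1 (separation).** *On Series A, Algorithm 1 has skill $a/(a+1)$. With $\eta$ as in Lemma 1, every $S$-bit classical-memory forecaster has*

$$\text{skill}\le\pi\sqrt{a\eta^T}+\pi a\sqrt d\,\eta^T.\tag{5}$$

*In particular, skill at least $\varepsilon\in(0,1)$ requires*

$$S\ge\Big(d-\frac32\Big)\Lambda_T\Big(\frac{\varepsilon^2}{40a\sqrt d}\Big)-2 .$$

*Proof.* The final reservoir state has squared overlap $u_0$ with $\phi$, and the direction of its remaining component is uniform in $\phi^\perp$. The operator $yZ$ fixes $\phi$ and has trace $-1$ on $\phi^\perp$. The skill is therefore

$$\mathbb E\Big[u_0-\frac{1-u_0}{d-1}\Big]=\frac k{k+d}=\frac a{a+1}.$$

Equation (2) and Lemma 1 give $J_T\le4ad^2\eta^T$, and Lemma 3 yields (5). If the skill is at least $\varepsilon$, one term in (5) is at least $\varepsilon/2$. In either case $\eta^T\ge\varepsilon^2/(40a\sqrt d)$, which rearranges to the bound on $S$. ∎

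**Theorem 2 (simulation).** *Fix $\varepsilon\in(0,1)$, any distribution of $(x_1,\dots,x_{T+1},y)$, and any $n$-qubit forecaster. An $S$-bit classical forecaster attains its skill to within $\varepsilon$ if either*

1. *$S\ge(d-1)\log_2(2T/\varepsilon)+2$; or*
2. *the quantum forecaster is unitary, $\varepsilon\sqrt d>4$, and $S\ge(d-1)\Lambda_T\big(4/(\varepsilon\sqrt d)\big)+2$.*

*Proof.* The seed supplies an independent codebook for each step. The simulator starts from the initial pure state $\chi_0$. At step $t$ it applies a Kraus operator of the current channel, chosen with its Born probability. It normalizes, rounds the result to $\chi_t$, and stores the codeword's index. Fix the observations.

In case 1, Lemma 4 shows that $\mathbb E[\chi_T\chi_T^*]$ is a mixture of states in which $\rho_T$ has weight $\beta^T$. The output $\chi_T^*O\chi_T$ thus has bias at most $2(1-\beta^T)\le2T(1-\beta)\le\varepsilon$.

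In case 2, let $O_t$ be $O$ conjugated back to time $t$ through the remaining unitaries. By Lemma 4,

$$Y_t=\frac{\operatorname{tr}O}d+\beta^{-t}\Big(\chi_t^*O_t\chi_t-\frac{\operatorname{tr}O}d\Big)$$

is a martingale with $Y_0=\operatorname{tr}(O\rho_T)$. The hypothesis gives $\beta^T\ge4/(\varepsilon\sqrt d)$, so

$$\operatorname{Var}Y_T\le\frac{11(1-\beta)}d\sum_{t=1}^T\beta^{-2t}\le\frac{11}{d\beta^{2T}}\le\varepsilon^2 .$$

The simulator can compute $Y_T$ from $\chi_T$ and $x_{T+1}$. It outputs $Y_T$ clipped to $[-1,1]$, which cannot increase the error.

In both cases, averaging over the data proves the claim. ∎

**Corollary 3 (exact memory cost).** *Take $a=49$, so that Algorithm 1 has accuracy 99%. Let $S^*(n,T)$ be the least classical memory giving skill $1/2$ on Series A. For all sufficiently large $n$ and all $T\ge1$,*

$$S^*(n,T)=e^{O(1/n+1/T)}\,d\,\Lambda_T(d^{-1/2}),$$

*with absolute implied constants.*

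*Proof.* Apply Theorem 1 with $\varepsilon=1/2$ and Theorem 2 with $\varepsilon=2/5$. For $n\ge7$,

$$\Big(d-\frac32\Big)\Lambda_T\Big(\frac1{7840\sqrt d}\Big)-2\le S^*\le(d-1)\Lambda_T\Big(\frac{10}{\sqrt d}\Big)+3 .$$

Write $\Lambda_T(x)=F(\ln(1/x)/T)$, where $F(w)=-\log_2(1-e^{-w})$. Since $-\ln(1-e^{-w})\ge e^{-w}$, we have

$$|(\ln F)'(w)|\le\frac1{1-e^{-w}}\le1+\frac1w .$$

Multiplying $x=d^{-1/2}$ by a constant therefore changes $\ln\Lambda_T(x)$ by $O(1/T+1/n)$. The additive constants are negligible because $d\Lambda_T(d^{-1/2})\ge\sqrt d$. ∎

| Length | Classical bits needed to replace $n$ qubits |
|---|---|
| $T=1$ | $\Theta(2^{n/2})$, the known one-way order [5, 6] |
| fixed $T$ | $\Theta(2^{n(1-1/(2T))})$ |
| $T=n/2$ | $(1+o(1))\,2^n$ |
| $T/n\to\infty$ | $(1+o(1))\,2^n\log_2(T/n)$ |

*Table 1. Cases of Corollary 3 as $n\to\infty$.*

By case 2 of Theorem 2, no unitary forecaster on any data has a larger cost, up to the factor $e^{O(1/n+1/T)}$. By case 1, general channels cannot raise the leading term when $\log T/\log n\to\infty$.

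The next result uses far fewer input channels.

**Theorem 4 ($O(2^n)$ channels).** *On Series B, Algorithm 1 has accuracy at least $a/(a+1)$. Classical skill at least $\varepsilon\in(0,1)$ requires*

$$S\ge\frac d{3456}\Big(\log_2\frac T{\ln(8ad/\varepsilon^2)}-17\Big).$$

*Proof.* Since $\psi_{T+1}\in E_y$, the reservoir outputs $y$ with probability at least $\mathbb Eu_0\ge a/(a+1)$. On the classical side, (2) and Lemmas 2 and 3 give

$$\varepsilon^2\le8ad\,\exp\big(-T\,2^{-17-3456S/d}\big).$$

Solve for $S$. ∎

Now fix $a$ and $\varepsilon$, and take $T=Cn$ for a large constant $C$. Theorem 4 gives $S=\Omega(d)$. Round every $2\times2$ block to a net of $U(2)$ with mesh $1/(1000(T+1))$. This moves the final reservoir state by at most $1/1000$ and takes $O(\log n)$ bits per block. Send each $C_t$ as $O(n^2)$ elementary gates, followed by the blocks one at a time.

The whole series then has $L=O(dn\log n)$ bits, and the reservoir needs only $O(n)$ further bits for a counter and a buffer. A classical forecaster for this stream is also one for Series B. We obtain **$O(\log L)$ qubits against $\Omega(L/(\log L\log\log L))$ bits**, for a binary prediction made in one pass.

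**Lag windows.** Suppose a classical-memory forecaster can also read the latest $\ell\le T$ observations at no cost, as in [1]. Then Theorem 1 holds with $T$ replaced by $T'=\lfloor T/\ell\rfloor$.

To see this, put into the seed every $U_t$ with $t\le T$, except those at times $1+(i-1)\ell$ for $1\le i\le T'$. Each excepted matrix is visible only during its own run of $\ell$ steps. Given the seed, it determines and is determined by the product over that run. These $T'$ products, followed by $U_{T+1}\cdots U_{T'\ell+1}$, have the law of Series A with parameter $T'$.

**The univariate setting.** Suppose a forecaster sees only one real channel of Series A, rounded to $p$ bits. Its whole history fits in $pT$ bits. Any such forecaster, quantum or classical, can therefore be simulated with $S=pT$. If $T\ge n$ and $pT\le d-4$, then $\eta\le1/2$, and (5) bounds the skill by $2\pi a2^{-n/2}$. For large $n$, all models tie at chance.

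**The multivariate setting.** Take $a=49$, $10\le n\le20$ and $T=96$, the length of the raw series in [1]. If $S\le2.5\cdot2^n$, then $\eta<5/6$ and $\eta^T<3\times10^{-8}$. The right side of (5) is then below $0.01$.

Thus 20 coherent qubits reach 99% accuracy, while every forecaster with 2.6 million bits stays below 50.5%. This includes every LSTM with 32-bit states and at most 40,000 hidden units, however it is trained.

The bound applies equally to the QLSTM and QRC of [1]. With 20 qubits and 64-bit numbers, that QRC stores 3,840 bits, so it also stays below 50.5%. An advantage in memory requires keeping the qubits between time steps.

**Limitations.** The series are constructed to be hard, and their input dimension is exponential in $n$. Nothing here shows that market data have this structure, and the tasks in [11] are closer to applications. The bounds concern memory, not running time or trainability. Global depolarizing noise of rate $\gamma$ per step multiplies the reservoir's skill by $(1-\gamma)^{T+1}$, so a constant gap needs $\gamma=O(1/T)$.

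## 5 Conclusion

The pattern observed in [1], a tie on one channel and a quantum gain on many, occurs provably on an explicit series. There the gain is the difference between chance and 99% accuracy, and it holds against every classical-memory model below an exponential size. For unitary reservoirs, $n$ qubits are worth $2^n\log_2\big(1/(1-2^{-n/(2T)})\big)$ bits in the worst case, up to a factor that tends to one as $n$ and $T$ grow.

The exact cost for non-unitary reservoirs on short series remains open. So does the question of whether measured financial data ever come close to this cost.

## References

1. D. Maheshwari, G. Hellstern, M. Zaefferer, M. Braun, T. Döhler. Learning temporal patterns in financial time series: a comparative study of quantum LSTM and quantum reservoir computing. arXiv:2605.02656.
2. K. Fujii, K. Nakajima. Harnessing disordered-ensemble quantum dynamics for machine learning. *Phys. Rev. Applied* 8, 024030 (2017).
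3. P. H. Nguyen, D. Soh. Quantum-Fisher-information-aware optimization yields a quantum reservoir advantage over tuned classical reservoirs. arXiv:2610.14454.
4. E. Anschuetz, X. Gao. Arbitrary polynomial separations in trainable quantum machine learning. arXiv:2402.08606.
5. R. Raz. Exponential separation of quantum and classical communication complexity. STOC 1999.
6. D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz, R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. arXiv:quant-ph/0611209.
7. B. Klartag, O. Regev. Quantum one-way communication is exponentially stronger than classical communication. arXiv:1009.3640. See also C. Wang, arXiv:2610.30052.
8. M. Yang. Quantum coordination advantages in AI state-tracking tasks. arXiv:2608.11066.
9. A. Montanaro. Quantum states cannot be transmitted efficiently classically. arXiv:1612.06546.
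10. R. Anselm, M. Ding, D. Gilboa, S. Grewal. Optimal and verifiable quantum advantages in communication complexity. arXiv:2610.05585.
11. H. Zhao et al. Exponential quantum advantage in processing massive classical data. arXiv:2604.07639.
12. S. Chakrabarti, D. Herman, J. L. Kim, G. Ozgul. The quartic gap between quantum and dequantized algorithms for linear algebra is tight. arXiv:2610.42069, Appendix E.
13. E. Galvão, L. Hardy. Substituting a qubit for an arbitrarily large number of classical bits. *Phys. Rev. Lett.* 90, 087902 (2003).
14. K. K. Ng, H. J. Li, M. Gu, J. Thompson. Single-shot online sequence classification with unbounded quantum memory advantage. arXiv:2608.23669.
15. A. Montina. Exponential complexity and ontological theories of quantum mechanics. *Phys. Rev. A* 77, 022104 (2008).
16. D. Gilboa, H. Michaeli, D. Soudry, J. McClean. Exponential quantum communication advantage in distributed inference and learning. NeurIPS 2024.
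17. L. P. Barnes, Y. Han, A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. arXiv:1902.02890.
18. Z. Wu, Z. Wang, M. Deng. The cost of working memory in streaming mean estimation. arXiv:2610.39540.
19. G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Mathematics* 1206 (1986).
20. Z. Webb. The Clifford group forms a unitary 3-design. *Quantum Inf. Comput.* 16, 1379 (2016).
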